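\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\title{A Short Proof of Odoni's Conjecture via Looper's Trinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Looper's theorem that in every prime degree some polynomial in $\Z[x]$ has surjective arboreal Galois representation. The proof applies to her trinomials $x^p+kpx^{p-1}-kp$, removes her condition on $k$ modulo $3$, and needs no discriminant formula and no machine computation. A separate argument shows that the same family contains monic integral examples in every degree.
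\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a polynomial of degree $d\ge 2$ over a number field $K$, and suppose that its iterates $\varphi^n$ are separable. Write $R_n$ for the set of roots of $\varphi^n$, with $R_0=\{0\}$. Joining each $\beta\in R_n$ to $\varphi(\beta)\in R_{n-1}$ makes
\[T_\infty=\bigsqcup_{n\ge 0}R_n\]
a rooted $d$-ary tree. Since $\Gal(\overline{K}/K)$ commutes with $\varphi$, it acts on this tree. We denote its image in $\Aut(T_\infty)$ by $G_K(\varphi)$.

Odoni \cite[Conjecture 7.5]{Odoni} predicted that this image can be the whole group in every degree. Over $\Q$, his conjecture has the following integral form (see \cite[Conjecture 2.2]{Jones} and \cite[Conjecture 1.1]{Looper}).

\begin{conj}\label{conj:Odoni}
Each degree $d\ge 2$ admits a polynomial $\varphi\in\Z[x]$ with $G_\Q(\varphi)=\Aut(T_\infty)$.
\end{conj}

The case $d=2$ is due to Odoni \cite{Odoni2}. Looper \cite[Theorem 1.2]{Looper} settled the remaining prime degrees by means of the trinomials
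\[\phi_{(d,k)}(x)=x^d+kdx^{d-1}-kd,\qquad k\in\Z^+.\]
She proved surjectivity for $\phi_{(p,k)}$ when $p\ge5$ is prime, $p\nmid k$ and $k\equiv 1\pmod 3$. She also proved it for $\phi_{(3,2)}$, using a computer determination of the integral points on an elliptic curve. With rational coefficients allowed, Kadets \cite{Kadets} then found examples in even degrees $d\ge20$, and Benedetto and Juul \cite{BJ} and Specter \cite{Specter} found them in all degrees. Specter's result holds over every number field, whereas the version for arbitrary Hilbertian fields is false \cite{DK}.

The main purpose of this article is to give a short proof of Looper's theorem, in the following sharp form.

\begin{thm}\label{thm:prime}
Let $p$ be an odd prime and $k$ a positive integer not divisible by $p$. Then $G_\Q(\phi_{(p,k)})=\Aut(T_\infty)$ if and only if $(p,k)\ne(3,1)$. In addition, $G_\Q(\phi_{(2,3)})=\Aut(T_\infty)$. In particular, Conjecture \ref{conj:Odoni} is true whenever $d$ is prime.
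\end{thm}

The polynomial $\phi_{(3,1)}$ is postcritically finite. Hence the finite index obtained from Siegel's theorem in \cite[Theorem 1.3]{Looper} is in fact always $1$.

As in \cite{Looper}, we look for a prime dividing $\phi_{(p,k)}^n(a)$ to odd order, where $a=-k(p-1)$ is the nonzero critical point. Our main observation is that for odd $p$ and every $n$,
\[\phi_{(p,k)}^n(a)/k+p\quad\text{is a perfect square.}\]
Thus $\phi_{(p,k)}^n(a)/k$ is too close to a square to be one. This fact replaces the sign lemma, the analysis modulo $3$ and the elliptic curve computation of \cite{Looper}. The corresponding steps in \cite{BJ,Specter} control the denominators of a critical orbit and its square class at an auxiliary prime; nothing of the kind is needed here. We then obtain a transposition of $R_n$ from the chain rule and the Taylor expansion at $a$. This removes the discriminant formulas, Capelli's lemma, and the ramification theory of composita over the fields $\Q(\alpha)$, $\alpha\in R_{n-1}$, which are used in \cite{Looper,BJ}.

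Sections \ref{section:ram} and \ref{section:prime} contain the whole proof of Theorem \ref{thm:prime}. In Section \ref{section:composite} we add one argument to reach composite degrees.

\begin{thm}\label{thm:all}
Let $d\ge2$, and let $k>3d^2$ be squarefree and coprime to $d$. If $d$ is even, assume that $k\equiv3\pmod 8$. Then $G_\Q(\phi_{(d,k)})=\Aut(T_\infty)$. In particular, Conjecture \ref{conj:Odoni} is true for every $d$, with $\varphi$ monic.
\end{thm}

In composite degree, the constructions of \cite{BJ,Specter} depend on a prime in the denominator of a coefficient, and the integral examples of \cite[Theorem 1.4]{Looper} depend on Vojta's conjecture. We know of no earlier unconditional proof of Conjecture \ref{conj:Odoni} for all $d$. Theorem \ref{thm:all} also gives the number field case of Specter's theorem, with coefficients in $\Z$.

\begin{cor}\label{cor:fields}
For every number field $K$ and every $d\ge 2$, there are infinitely many $k\in\Z^+$ with $G_K(\phi_{(d,k)})=\Aut(T_\infty)$.
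\end{cor}

Several ingredients are borrowed. The family, the use of Eisenstein's criterion and the overall strategy are Looper's, and the device of making $0$ strictly preperiodic goes back to Odoni \cite{Odoni2} and Jones \cite{Jonesdensity}. The passage from a single double root modulo a prime to a transposition is classical; see \cite{LNV} and \cite[Theorem 2.1]{Looper}. From Specter \cite[\S\S2--3]{Specter} we take the idea of seeking a transposition of all of $R_n$ and conjugating it, and also that of absorbing the ramified primes of $K$ into the parameter. The equivalence relation in Lemma \ref{lem:blocks} comes from the usual proof of Jordan's theorem on transpositions (compare \cite[Lemma 2.4]{BJ}). Section \ref{section:ram} is therefore a compression of known ideas. Finally, the product in Lemma \ref{lem:orbit} is an analogue of the recursion $w_{n+1}=1+w_1\cdots w_n$ studied in \cite{Odoni2}, and Section \ref{section:composite} is in the spirit of Runge's method.

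\section{Transpositions Arising from Ramification}\label{section:ram}

In this section, we show that a suitable prime divisor of the critical orbit produces a transposition, and that in prime degree one transposition at each level is enough.

The only algebraic number theory we need is the following \cite[Chapter I, \S9]{Neukirch}. Let $L/\Q$ be a finite Galois extension, and let $\fq$ be a prime of $L$ above $q$. The inertia group of $\fq$ consists of the $\sigma\in\Gal(L/\Q)$ with $\sigma(x)\equiv x\pmod{\fq}$ for all $\fq$-integral $x$. Its order is the ramification index $e(\fq/q)$. Its fixed field is the largest subfield of $L$ in which the prime below $\fq$ is unramified over $q$; this last fact is used only in Section \ref{section:composite}.

From now on, $\phi=\phi_{(d,k)}$ and $a=-k(d-1)$. We assume throughout that $\gcd(k,d)=1$ and that some prime divides $kd$ exactly once, as is the case in both theorems. We have
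\begin{equation}\label{eq:basic}
\phi(x)+kd=x^{d-1}(x+kd),\qquad \phi'(x)=dx^{d-2}(x-a).
\end{equation}
The first identity gives $\phi^n(0)=-kd$ and $\phi^n(x)\equiv x^{d^n}\pmod{kd}$ for all $n\ge1$, so $\phi^n$ is an Eisenstein polynomial. Let $K_n=\Q(R_n)$. Then $G_n=\Gal(K_n/\Q)$ is a transitive group of permutations of $R_n$.

\begin{prop}\label{prop:transp}
Let $n\ge 1$, and suppose that a prime $q\nmid kd$ divides $\phi^n(a)$ to odd order. Then the inertia group of any prime $\fq$ of $K_n$ above $q$ contains a transposition of $R_n$.
\end{prop}

\begin{proof}
By the chain rule,
\[(\phi^n)'(x)=d^n\prod_{j=0}^{n-1}\phi^j(x)^{d-2}\bigl(\phi^j(x)-a\bigr).\]
Let $\xi\in\overline{\F}_q$ be a root of $\phi^n$. If $\phi^j(\xi)=0$ for some $0\le j<n$, then $0=\phi^{n-j}(0)=-kd$ in $\F_q$. If $\phi^j(\xi)=a$ for some $j\ge1$, then $0=\phi^n(a)=\phi^j(\phi^n(\xi))=-kd$ in $\F_q$. Both are impossible, so the greatest common divisor of $\phi^n$ and $(\phi^n)'$ in $\F_q[x]$ is $x-a$. Thus, modulo $q$, the root $a$ of $\phi^n$ has multiplicity exactly two and all other roots are simple. Exactly two elements $\beta,\beta'\in R_n$ are therefore congruent to $a$ modulo $\fq$, and no other pair of elements of $R_n$ is congruent. Inertia preserves residues, so its only possible nontrivial element is $(\beta\ \beta')$.

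Since $(\phi^n)'(a)=0$, we may write
\[\phi^n(x)=\phi^n(a)+(x-a)^2h(x),\qquad h\in\Z[x].\]
The multiplicity just found shows that $h(\beta)\equiv h(a)\not\equiv0\pmod{\fq}$. Setting $x=\beta$ gives
\[2v_{\fq}(\beta-a)=e(\fq/q)\,v_q(\phi^n(a)).\]
Hence $e(\fq/q)$ is even, and the inertia group is nontrivial.
\end{proof}

\begin{definition*}
A \textup{fiber} of $R_n$ is a set $\phi^{-1}(\alpha)$ with $\alpha\in R_{n-1}$. The extension $K_n/K_{n-1}$ is \textup{maximal} if $G_n$ contains every permutation of $R_n$ that maps each fiber to itself.
\end{definition*}

These permutations form the kernel of $\Aut(T_n)\to\Aut(T_{n-1})$, where $T_n$ is the tree cut off at level $n$. If $K_n/K_{n-1}$ is maximal for all $n\ge1$, then $G_n=\Aut(T_n)$ by induction, and the closed subgroup $G_\Q(\phi)$ is all of $\Aut(T_\infty)$.

\begin{lem}\label{lem:blocks}
Suppose that $G_n$ contains a transposition. Then $R_n$ has a $G_n$-invariant partition into subsets of fibers, all of one size $b$, with $b>1$ and $b\mid d$, such that $K_n/K_{n-1}$ is maximal if $b=d$. In particular, $K_n/K_{n-1}$ is maximal if $d$ is prime.
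\end{lem}

\begin{proof}
Write $\beta\sim\gamma$ if $\beta=\gamma$ or $(\beta\ \gamma)\in G_n$. Conjugation shows that this is a $G_n$-invariant equivalence relation. As $G_n$ is transitive, the classes have a common size $b$, and $b>1$ by hypothesis. An element of $G_n$ carrying a point into a different fiber moves at least $2d>2$ points, so each class lies in a fiber and $b\mid d$. If $b=d$, then $G_n$ contains every transposition within every fiber.
\end{proof}

\section{Surjectivity in Prime Degree}\label{section:prime}

It remains to find the primes required by Proposition \ref{prop:transp}. They come from a product formula for the orbit of $a$. For $n\ge 0$, put
\[w_n=\prod_{j=0}^{n-1}\phi^j(a),\qquad N_n=w_n^{d-1}-d.\]

\begin{lem}\label{lem:orbit}
We have $\phi^n(a)=kN_n$ for all $n\ge0$. If $n\ge 1$, then $w_n$ is a nonzero multiple of $a$, and $N_n$ is coprime to $kd$.
\end{lem}

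\begin{proof}
Iterating \eqref{eq:basic} gives $\phi^n(a)+kd=w_n^{d-1}(a+kd)=kw_n^{d-1}$. Since $a$ is coprime to $d$ and $\phi(x)\equiv x^d\pmod d$, the integer $w_n$ is coprime to $d$, and in particular nonzero. Hence $N_n$ is coprime to both $d$ and $w_n$. Finally, $k\mid a\mid w_n$ for $n\ge 1$.
\end{proof}

\begin{prop}\label{prop:primes}
Suppose that $d$ is odd and $(d,k)\ne(3,1)$, or that $d$ is even and $k\equiv3\pmod8$. Then for every $n\ge1$, some prime $q\nmid kd$ divides $\phi^n(a)$ to odd order.
\end{prop}

\begin{proof}
By Lemma \ref{lem:orbit}, it is enough to show that $|N_n|$ is not a square.

If $d$ is odd, then $N_n=z^2-d$, where $z=|w_n|^{(d-1)/2}\ge k(d-1)$. Since $(d,k)\ne(3,1)$, we have $2z-1>d$, and therefore
\[(z-1)^2<N_n<z^2.\]

If $d$ is even, then every $N_n$ is odd, so
\[N_{n+1}=(kN_n)^{d-1}(N_n+d)-d\equiv 3+d(3N_n-1)\pmod 8.\]
Here $d(3N_0-1)=d(2-3d)$ is divisible by $8$. By induction, $N_n\equiv3\pmod8$ for all $n\ge1$, and neither $3$ nor $-3$ is a square modulo $8$.
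\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Let $(p,k)\ne(3,1)$ be one of the pairs in the theorem, including $(2,3)$. By Propositions \ref{prop:primes} and \ref{prop:transp}, $G_n$ contains a transposition for every $n\ge1$. By Lemma \ref{lem:blocks}, every $K_n/K_{n-1}$ is maximal, so $G_\Q(\phi_{(p,k)})=\Aut(T_\infty)$. Conversely, $\phi_{(3,1)}(x-1)=x^3-3x-1$ is the minimal polynomial of $2\cos(\pi/9)$, so in that case $G_1$ is cyclic of order $3$.
\end{proof}

\section{Surjectivity in Composite Degree}\label{section:composite}

In this section, we rule out $1<b<d$ in Lemma \ref{lem:blocks} when $k$ is large and squarefree. For $B\subset R_n$, let $s(B)=\sum_{\beta\in B}\beta$. We show that the sum over each part of the partition is divisible by $k$, and then that these sums are too small to be nonzero.

\begin{lem}\label{lem:div}
Let $k$ be squarefree. Let $B$ be a part of a $G_n$-invariant partition of $R_n$, and suppose that $B$ lies in a fiber and $|B|>1$. Then $s(B)/k$ is an algebraic integer.
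\end{lem}

\begin{proof}
Let $\fl$ be a prime of $K_n$ above a prime $\ell\mid k$, and normalize its valuation $v$ by $v(\ell)=1$. Then $v(k)=1$ and $v(d)=0$, and we must show that $v(s(B))\ge1$. Since $\phi^n$ is Eisenstein at $\ell$, all of its roots have valuation $\epsilon=d^{-n}<1$. It remains Eisenstein over the fixed field of the inertia group $I$ of $\fl$, so $I$ is transitive on $R_n$. Let $J=\{x\in K_n: v(x)\ge1-\epsilon\}$, a proper ideal of the valuation ring.

For $\gamma\in R_n$, the ratios $\gamma'/\gamma$ with $\gamma'$ in the fiber of $\gamma$ are the roots of
\[\frac{\phi(\gamma x)-\phi(\gamma)}{\gamma^d}=x^d-1+\frac{kd}{\gamma}(x^{d-1}-1)\equiv x^d-1\pmod J.\]
These ratios therefore have $d$th power congruent to $1$ modulo $J$. They are also distinct modulo $\fl$, because $\ell\nmid d$.

Fix $\beta\in B$, and choose $\sigma\in I$ with $\sigma(\beta)\in B\setminus\{\beta\}$. Then $\sigma(B)=B$. For $\gamma\in B$, put $u_\gamma=\sigma(\gamma)/\gamma$, and let $u=u_\beta$. By the previous paragraph, $u_\gamma^d-u^d\in J$ and $v(1-u)=0$. Since $\sigma$ fixes the residue of the unit $\gamma/\beta$, we also have $u_\gamma\equiv u\pmod{\fl}$. In the factorization
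\[u_\gamma^d-u^d=(u_\gamma-u)(u_\gamma^{d-1}+u_\gamma^{d-2}u+\dots+u^{d-1}),\]
the second factor is thus congruent to the unit $du^{d-1}$ modulo $\fl$. It follows that $u_\gamma-u\in J$, that is, $v(\sigma(\gamma)-u\gamma)\ge1$. Summing over $\gamma\in B$ gives $v\bigl((1-u)s(B)\bigr)\ge1$, so $v(s(B))\ge1$.
\end{proof}

For the size estimate, fix an embedding $\overline{\Q}\subset\mathbb{C}$.

\begin{lem}\label{lem:size}
Let $d\ge4$. Every vertex of $T_\infty$ has absolute value at most $2kd$, and all but one of the points in each fiber have absolute value less than $2$.
\end{lem}

\begin{proof}
Put $c=kd\ge4$. If $|x|>2c$, then $|\phi(x)|\ge c|x|^{d-1}-c>2c$, so the orbit of $x$ never reaches $0$. This proves the first claim. If $\alpha$ is a vertex and $|x|=2$, then
\[|x^d-c-\alpha|\le2^d+3c<2^{d-1}c=|cx^{d-1}|,\]
since $2^{d-1}(c-2)\ge8(c-2)>3c$. By Rouch\'e's theorem, $\phi(x)-\alpha$ has exactly $d-1$ roots in the disc $|x|<2$.
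\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix $n\ge1$. By Propositions \ref{prop:primes} and \ref{prop:transp}, $G_n$ contains a transposition. Let $\mathcal{B}$ be the partition given by Lemma \ref{lem:blocks}; we must show that $b=d$. If not, then $2\le b\le d/2$, and in particular $d\ge4$. The product
\[P=\prod_{B\in\mathcal{B}}\frac{s(B)}{k}\]
is fixed by $G_n$, so $P\in\Z$ by Lemma \ref{lem:div}.

Consider the parts contained in a single fiber, of which there are at least two. By Lemma \ref{lem:size}, one of them satisfies $|s(B)|/k\le(2kd+2b)/k\le3d$, and each of the others satisfies $|s(B)|/k\le2b/k\le d/k<1$. Each fiber thus contributes to $P$ a factor of absolute value at most $3d^2/k<1$. Hence $P=0$, and some $s(B)$ vanishes. As $G_n$ permutes the parts transitively, every $s(B)$ vanishes. This is impossible, since the sum of the points in a fiber is $-kd$.

Therefore every $K_n/K_{n-1}$ is maximal. For the last assertion of the theorem, take $k$ to be any prime with $k>3d^2$ and $k\equiv3\pmod8$.
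\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
Enlarging $K$, we may assume that $K/\Q$ is Galois. Let $k_0$ be the product of the primes that ramify in $K$ and do not divide $d$. By Dirichlet's theorem, there are infinitely many primes $\ell$ for which $k=k_0\ell$ satisfies the hypotheses of Theorem \ref{thm:all}. Fix such a $k$, and let $n\ge 1$.

The Galois group of $\phi^n$ over $K$ is $H_n=\Gal(K_n/K_n\cap K)$, a normal subgroup of $G_n=\Aut(T_n)$. The prime $q\nmid kd$ of Proposition \ref{prop:primes} is unramified in $K$. Hence $H_n$ contains the inertia groups above $q$, and so contains a transposition. The transpositions within fibers are all conjugate in $\Aut(T_n)$, so $H_n$ contains the kernel of $\Aut(T_n)\to\Aut(T_{n-1})$. Since $H_n$ surjects onto $H_{n-1}$, induction gives $H_n=\Aut(T_n)$ for all $n$.
\end{proof}

\end{document}
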